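\documentclass[11pt, letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator*{\colim}{colim}

\title[Positive orbits of contact vector fields]{Positive orbits of non-resonant contact vector fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Cant and Uljarevi\'c showed that the selective Floer cohomology of a non-resonant contact vector field changes only at the periods of its positive orbits, and deduced an existence theorem for such orbits. This note gives a short proof of both results. We cut off the contact Hamiltonian by solving a quadratic equation. The cut-off Reeb flows then become energy levels of one smooth autonomous flow, and the analysis near the dividing hypersurface reduces to taking a limit of closed orbits of that flow.
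\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The purpose of this note is to simplify the proof of the main theorem of \cite{CU}, which produces closed orbits of a contact vector field $X$ on the ideal boundary $Y$ of a connected Liouville manifold $W$.

Here is the setting; full definitions are in \S\ref{sec:non-resonant} and \S\ref{sec:selective}. Choose a contact form $\alpha$ with Reeb vector field $R$, and put $h=\alpha(X)$. A closed orbit of $X$ is \emph{positive} if $h>0$ along it. Approximating $h_{+}=\max(h,0)$ from above by positive contact Hamiltonians, and taking the inverse limit of their Floer cohomologies at time $s$, one obtains a persistence module $Q(X;s;\kappa)$, $s\in[0,\infty)$. The symbol $\kappa$ denotes a saturated free homotopy class of loops in $Y$. One calls $X$ \emph{non-resonant relative $\kappa$} if, for some $\alpha$, the hypersurface $\Sigma=\set{h=0}$ is a regular level set and $R$ is transverse to $\Sigma$ along all closed orbits of $X$ in $\Sigma$ which belong to $\kappa$.

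\begin{theorem}[{\cite[Theorem 1.1]{CU}}]\label{theorem:barcode}
  Let $X$ be non-resonant relative $\kappa$, and let $0\le s_{0}\le s_{1}<\infty$. If no positive orbit of $X$ in the class $\kappa$ has period in $[s_{0},s_{1}]$, then continuation gives an isomorphism:
  \begin{equation*}
    Q(X;s_{0};\kappa)\to Q(X;s_{1};\kappa).
  \end{equation*}
\end{theorem}

The module starts at:
\begin{equation}\label{eq:start}
  Q(X;0;\kappa)\simeq
  \begin{cases}
    H^{*}(W;\Z/2)&\text{if $\kappa$ contains a contractible loop},\\
    0&\text{otherwise}.
  \end{cases}
\end{equation}
Say that $X$ is \emph{adapted} to a compact domain $\Omega$ if $\Omega=\set{h\ge 0}$ and $0$ is a regular value of $h$. The colimit of the module then depends only on $\Omega$ and $\kappa$, and is written $Q(\Omega;\kappa)$. The main theorem is:

\begin{theorem}[{\cite[Theorem 1.2]{CU}}]\label{theorem:main}
  Let $X$ be adapted to $\Omega$ and non-resonant relative $\kappa$. Then $X$ has a positive orbit in the class $\kappa$ in each of the following cases:
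  \begin{enumerate}
  \item $\kappa$ contains no contractible loop, and $Q(\Omega;\kappa)\ne 0$;
  \item $\kappa$ contains a contractible loop, and the map $H^{*}(W;\Z/2)\to Q(\Omega;\kappa)$ fails to be an isomorphism.
  \end{enumerate}
\end{theorem}
\begin{proof}
  If there is no such orbit, Theorem \ref{theorem:barcode} makes every structure map an isomorphism. Hence so is $Q(X;0;\kappa)\to Q(\Omega;\kappa)$, which by \eqref{eq:start} rules out both cases.
\end{proof}

For $\Omega=Y$ this is Viterbo's criterion for the existence of closed Reeb orbits \cite{viterbo}.

\subsection{One flow for all cut-offs}
\label{sec:idea}

The difficulty in Theorem \ref{theorem:barcode} is that $h_{+}$ has a corner along $\Sigma$. The Reeb vector fields of its smoothings have no continuous limit in general, and they may acquire closed orbits near $\Sigma$.

We smooth $h_{+}$ by the positive root $f_{\epsilon}$ of $f(f-h)=\epsilon$. Up to a time change, the flow generated by $f_{\epsilon}$ is the flow of:
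\begin{equation}\label{eq:Z}
  Z=X+2rR-r\,dh(R)\,\partial_{r}
\end{equation}
on the level set $\set{r(r+h)=\epsilon,\ r>0}\subset Y\times \R$. The vector field $Z$ is smooth, does not depend on $\epsilon$, and equals $X$ on $\set{r=0}$. As $\epsilon\to 0$, closed orbits of bounded period therefore accumulate on closed orbits of $X$. The last term of \eqref{eq:Z} forces $dh(R)$ to have mean zero on them, and so non-resonance keeps the limit off $\Sigma$.

\subsection{Comparison with earlier work}
\label{sec:comparison}

The theorems, the invariant, and the plan of ruling out extra orbits by a limiting argument are due to Cant and Uljarevi\'c. Theirs is the only earlier proof we know. Its core, \cite[Lemma 3.2]{CU}, confines extra orbits to a thin layer around $\Sigma$ by exponential estimates, introduces two sequences of non-autonomous vector fields, compares their flow lines by a Gronwall inequality, and extracts a limit of reparametrized characteristics. The vector field \eqref{eq:Z}, which is the new ingredient here, makes these steps unnecessary. We use no lemma of \cite{CU}, and from Floer theory we need only the standard facts about Reeb flows listed in \S\ref{sec:floer}.

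The lemma of \cite{CU} also shows that the orbits of their cut-off coincide with orbits of $X$, whereas ours only converge to them. That refinement serves their computations for ellipsoids, which we do not revisit.

Inverse limits over positive perturbations of a non-negative contact Hamiltonian were used in \cite{uljarevic}, and non-resonance has its origin in \cite{EKP}. The function $f_{\epsilon}$ is known in optimization as the Chen--Harker--Kanzow--Smale smoothing; see \cite{CM}. Studying escaping orbits by attaching an invariant boundary to a flow is a familiar device in celestial mechanics \cite{mcgehee}; see \cite{MO} for Reeb flows with a hypersurface at infinity.

\section{Non-resonant contact vector fields}
\label{sec:non-resonant}

\subsection{Contact Hamiltonians}

A smooth function $k$ on the closed manifold $Y$ generates the contact vector field $X_{k}$ determined by:
\begin{equation}\label{eq:contact}
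  \alpha(X_{k})=k,\qquad d\alpha(X_{k},-)=dk(R)\,\alpha-dk.
\end{equation}
If $k>0$, then $X_{k}$ is the Reeb vector field of $\alpha/k$. Throughout, $X=X_{h}$ and $g=dh(R)$. Inserting $X$ into \eqref{eq:contact} gives:
\begin{equation}\label{eq:dh}
  dh(X)=gh.
\end{equation}
Hence $h$ vanishes either everywhere or nowhere along a trajectory of $X$.

\subsection{Closed orbits and their classes}

A \emph{closed orbit of period $T>0$} of a vector field $V$ is a loop $y$, parametrized by $\R/\Z$, which solves $y'=TV(y)$. Multiple covers and constant loops are allowed.

A \emph{free homotopy class} $\kappa$ is any set of components of the free loop space of $Y$. It is \emph{saturated} if $\kappa=i^{-1}(i(\kappa))$, where $i$ is induced by the inclusion of $Y$ into $W$. We fix a saturated class $\kappa$.

\subsection{Non-resonance}
\label{sec:definition}

In this notation, $X$ is non-resonant relative $\kappa$ when $\alpha$ can be chosen so that:
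\begin{enumerate}[label=(N\arabic*)]
\item\label{item:N1} $dh\ne 0$ at every point of $\Sigma=\set{h=0}$;
\item\label{item:N2} $g$ has no zero on any closed orbit of $X$ which lies in $\Sigma$ and belongs to $\kappa$.
\end{enumerate}
At a zero of $X$ one has $dh=g\alpha$, so for constant orbits \ref{item:N2} follows from \ref{item:N1}.

\section{Selective Floer cohomology and positive orbits}
\label{sec:selective}

\subsection{Construction of the invariant}

\subsubsection{Floer cohomology of Reeb flows}
\label{sec:floer}

Call a smooth function $k>0$ \emph{admissible} if $X_{k}$ has no closed orbit of period $1$. The periods of a Reeb flow form a nowhere dense set, so for every smooth $k>0$ the multiple $tk$ is admissible for a dense set of $t>0$.

For admissible $k$, let $HF(k)$ be the Floer cohomology over $\Z/2$, in the classes $i(\kappa)$, of a Hamiltonian on $W$ equal to $rk$ on the end, where the Liouville form is $r\alpha$. We use three standard facts \cite{viterbo,MU}.
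\begin{enumerate}[label=(F\arabic*)]
\item\label{item:F1} There are continuation maps $HF(k)\to HF(k')$ for admissible $k\le k'$, and they are functorial.
\item\label{item:F2} For small constants $c>0$, the group $HF(c)$ is the right-hand side of \eqref{eq:start}, compatibly with continuation.
\item\label{item:F3} Let $ak\le bk$ be admissible. If $X_{k}$ has no closed orbit in the class $\kappa$ with period in $[a,b]$, then $HF(ak)\to HF(bk)$ is an isomorphism.
\end{enumerate}
Fact \ref{item:F3} is the usual statement about constant slopes for the Liouville domain bounded by $\set{rk=1}$. To see that it holds in the class $\kappa$, raise the slope from $a$ to $b$ by a convex function of $rk$ far out on the end. By saturation this creates no orbit in $i(\kappa)$. The maximum principle keeps the relevant cylinders in the region where nothing has changed, so continuation is the identity on chains; compare \cite[\S2.1]{UZ}.

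\subsubsection{Passing to continuous Hamiltonians}

For a continuous function $f\ge 0$ on $Y$, set:
\begin{equation*}
  \cH(f):=\lim_{k>f}HF(k),
\end{equation*}
the inverse limit over all admissible $k$ with $k>f$ everywhere. Restricting the index set gives continuation maps $\cH(f)\to\cH(f')$ for $f\le f'$.

\begin{lemma}\label{lemma:limits}
  The following hold, compatibly with continuation maps:
  \begin{enumerate}[label=(\alph*)]
  \item if $k>0$ is smooth and $a\ge 0$, then $\cH(ak)=\lim_{t\to a+}HF(tk)$, where $tk$ runs over admissible multiples;
  \item if $f_{\epsilon}$ decreases uniformly to $f$ as $\epsilon\to 0$, then $\cH(f)=\lim_{\epsilon\to 0}\cH(f_{\epsilon})$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Both follow from the compactness of $Y$. In (a), every admissible function greater than $ak$ dominates an admissible $tk$ with $t>a$. In (b), the index set $\set{k>f}$ is the increasing union of the index sets $\set{k>f_{\epsilon}}$.
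\end{proof}

\subsubsection{The groups $Q$}

Let $\mu$ be a smooth convex function with $\mu(x)=1/2$ for $x\le 0$ and $\mu(x)=x$ for $x\ge 1$, and put $\mu_{\delta}(x)=\delta\mu(x/\delta)$. The definition in \cite[\S3.1]{CU} reads:
\begin{equation*}
  Q(X;s;\kappa)=\lim_{\delta\to 0}\ \lim_{t\to s+}HF(t\mu_{\delta}(h)).
\end{equation*}
Since $\mu_{\delta}(h)$ decreases uniformly to $h_{+}$, Lemma \ref{lemma:limits} identifies this persistence module as:
\begin{equation}\label{eq:Q}
  Q(X;s;\kappa)=\cH(sh_{+}).
\end{equation}
For $s=0$, this and \ref{item:F2} give \eqref{eq:start}. A change of contact form multiplies $h_{+}$ and all contact Hamiltonians by the same positive function, so \eqref{eq:Q} does not depend on $\alpha$. Finally, if $X_{h}$ and $X_{h'}$ are both adapted to $\Omega$, then $C^{-1}h_{+}\le h'_{+}\le Ch_{+}$ for some $C>0$. Thus:
\begin{equation*}
  Q(\Omega;\kappa):=\colim_{s\to\infty}\cH(sh_{+})
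\end{equation*}
does not depend on the adapted vector field.

\subsection{The quadratic cut-off}

For $\epsilon>0$, define smooth positive functions on $Y$ by:
\begin{equation*}
  f_{\epsilon}=\tfrac12\big(\sqrt{h^{2}+4\epsilon}+h\big),\qquad
  \rho_{\epsilon}=\tfrac12\big(\sqrt{h^{2}+4\epsilon}-h\big),
\end{equation*}
so that $f_{\epsilon}-\rho_{\epsilon}=h$ and $f_{\epsilon}\rho_{\epsilon}=\epsilon$. As $\epsilon\to 0$, the function $f_{\epsilon}$ decreases to $h_{+}$, with error at most $\sqrt{\epsilon}$. By \eqref{eq:Q} and Lemma \ref{lemma:limits}(b):
\begin{equation}\label{eq:Q-quadratic}
  Q(X;s;\kappa)=\lim_{\epsilon\to 0}\cH(sf_{\epsilon}).
\end{equation}

\begin{lemma}\label{lemma:one-flow}
  The vector field $Z=X+2rR-rg\,\partial_{r}$ on $Y\times\R$ is tangent to the graph $\set{r=\rho_{\epsilon}}$, and on this graph it projects to $(1+\rho_{\epsilon}/f_{\epsilon})X_{f_{\epsilon}}$.
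\end{lemma}
\begin{proof}
  Omit the subscript $\epsilon$. Differentiating $f-\rho=h$ and $f\rho=\epsilon$ gives:
  \begin{equation*}
    df=\frac{f}{f+\rho}\,dh,\qquad d\rho=-\frac{\rho}{f+\rho}\,dh.
  \end{equation*}
  By \eqref{eq:contact} and \eqref{eq:dh}, the vector field $V=X+2\rho R$ satisfies:
  \begin{equation*}
    \alpha(V)=f+\rho,\qquad d\alpha(V,-)=g\alpha-dh,\qquad dh(V)=(f+\rho)g.
  \end{equation*}
  The first two identities say that $\frac{f}{f+\rho}V$ solves \eqref{eq:contact} for $k=f$. The third gives $d\rho(V)=-\rho g$, which is the tangency.
\end{proof}

The origin of $Z$ is that, on $\set{r>0}$, it is the Hamiltonian vector field of $r(r+h)$ for the symplectic form $d(r\alpha)$. We will not need this.

\subsection{The role of non-resonance}

From now on $\alpha$ satisfies \ref{item:N1} and \ref{item:N2}.

\begin{lemma}\label{lemma:convergence}
  Let $\epsilon_{n}\to 0$, and suppose that $X_{f_{\epsilon_{n}}}$ has a closed orbit in the class $\kappa$ of period $\tau_{n}$, where $\tau_{n}\to\tau<\infty$. Then $\tau>0$, and $X$ has a positive orbit of period $\tau$ in the class $\kappa$.
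\end{lemma}

We first deduce the theorem.

\subsubsection{Proof of Theorem \ref{theorem:barcode}}

There is an $\eta>0$ such that, for all $\epsilon<\eta$, the vector field $X_{f_{\epsilon}}$ has no closed orbit in the class $\kappa$ with period in $[s_{0},s_{1}+\eta]$. Otherwise, letting $\eta\to 0$ and passing to a subsequence, Lemma \ref{lemma:convergence} would give a positive orbit of $X$ in the class $\kappa$ with period in $[s_{0},s_{1}]$.

Fix $\epsilon<\eta$. By \ref{item:F3}, all continuation maps between admissible multiples $tf_{\epsilon}$ with $s_{0}<t<s_{1}+\eta$ are isomorphisms. By Lemma \ref{lemma:limits}(a), so is $\cH(s_{0}f_{\epsilon})\to\cH(s_{1}f_{\epsilon})$. Now take the inverse limit \eqref{eq:Q-quadratic}.\qed

\subsubsection{Proof of Lemma \ref{lemma:convergence}}

By Lemma \ref{lemma:one-flow}, the given orbits lift, after reparametrization, to closed orbits of $Z$:
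\begin{equation*}
  u_{n}=(y_{n},r_{n}):\R/\Z\to Y\times\R,\qquad u_{n}'=T_{n}Z(u_{n}),\qquad r_{n}=\rho_{\epsilon_{n}}(y_{n}),
\end{equation*}
with $T_{n}>0$. The time change gives:
\begin{equation}\label{eq:period}
  \tau_{n}=T_{n}\int_{0}^{1}\Big(1+\frac{r_{n}}{r_{n}+h(y_{n})}\Big)dt=T_{n}+\frac{T_{n}}{\epsilon_{n}}\int_{0}^{1}r_{n}^{2}\,dt.
\end{equation}
Moreover, $(\log r_{n})'=-T_{n}g(y_{n})$, so $g(y_{n})$ has mean zero.

The numbers $T_{n}\le\tau_{n}$ and the functions $r_{n}$ are uniformly bounded. By Arzel\`a--Ascoli we may assume that $T_{n}\to T$ and that $u_{n}$ converges uniformly to a loop $u=(y,r)$ with $u'=TZ(u)$. The loop $y$ belongs to $\kappa$, and:
\begin{equation}\label{eq:limit}
  r\ge 0,\qquad r+h(y)\ge 0,\qquad \int_{0}^{1}g(y)\,dt=0.
\end{equation}

\emph{The limit has $T>0$.} If $T=0$, then $u$ is a point. In a chart around it, $\int_{0}^{1}Z(u_{n})\,dt=T_{n}^{-1}\int_{0}^{1}u_{n}'\,dt=0$ for large $n$, so $Z(u)=0$. In particular $X+2rR=0$ at $y$, and applying $\alpha$ gives $r+(r+h(y))=0$. By \eqref{eq:limit}, the numbers $r$, $h(y)$ and $g(y)$ all vanish, and hence so does $X(y)$. Then $dh=g\alpha-d\alpha(X,-)$ vanishes at $y\in\Sigma$, contrary to \ref{item:N1}.

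\emph{The limit is a positive orbit of $X$.} By \eqref{eq:period}, $\int_{0}^{1}r_{n}^{2}\,dt\le\epsilon_{n}\tau_{n}/T_{n}\to 0$, so $r\equiv 0$. Thus $y$ is a closed orbit of $X$ of period $T$, and $h(y)\ge 0$. Since $g(y)$ has mean zero, it vanishes somewhere, so $y$ is not contained in $\Sigma$ by \ref{item:N2}. By \eqref{eq:dh}, $h>0$ along all of $y$.

Finally, $r_{n}/(r_{n}+h(y_{n}))$ now tends to $0$ uniformly, and \eqref{eq:period} gives $\tau=T$.\qed

\subsubsection{Remark on the hypothesis}

Condition \ref{item:N2} was used only to know that $g$ has non-zero mean on the closed orbits in $\Sigma$ which belong to $\kappa$. If $\varphi_{t}$ is the flow of $X$ and $y$ is such an orbit, of period $T$, then $\varphi_{T}^{*}\alpha=\exp\big(T\int_{0}^{1}g(y)\,dt\big)\alpha$ at $y(0)$. Both theorems therefore remain true if \ref{item:N2} is replaced by the requirement that these multipliers differ from $1$. This requirement does not depend on $\alpha$; that non-resonance implies it was observed in \cite[\S2.2.3]{CU}.

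\begin{thebibliography}{EKP06}

\bibitem[CU24]{CU}
D.~Cant and I.~Uljarevi\'c, \emph{Selective Floer cohomology for contact vector fields}, arXiv:2405.05443 (2024).

\bibitem[CM96]{CM}
C.~Chen and O.~L.~Mangasarian, \emph{A class of smoothing functions for nonlinear and mixed complementarity problems}, Comput. Optim. Appl. \textbf{5} (1996), 97--138.

\bibitem[EKP06]{EKP}
Y.~Eliashberg, S.~S.~Kim, and L.~Polterovich, \emph{Geometry of contact transformations and domains: orderability versus squeezing}, Geom. Topol. \textbf{10} (2006), 1635--1747.

\bibitem[McG73]{mcgehee}
R.~McGehee, \emph{A stable manifold theorem for degenerate fixed points with applications to celestial mechanics}, J. Differential Equations \textbf{14} (1973), 70--88.

\bibitem[MU19]{MU}
W.~J.~Merry and I.~Uljarevi\'c, \emph{Maximum principles in symplectic homology}, Israel J. Math. \textbf{229} (2019), 39--65.

\bibitem[MO21]{MO}
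E.~Miranda and C.~Oms, \emph{The singular Weinstein conjecture}, Adv. Math. \textbf{389} (2021); arXiv:2005.09568.

\bibitem[Ulj23]{uljarevic}
I.~Uljarevi\'c, \emph{Selective symplectic homology with applications to contact non-squeezing}, Compos. Math. \textbf{159} (2023), 2458--2482.

\bibitem[UZ22]{UZ}
I.~Uljarevi\'c and J.~Zhang, \emph{Hamiltonian perturbations in contact Floer homology}, J. Fixed Point Theory Appl. \textbf{24} (2022); arXiv:2203.12500.

\bibitem[Vit99]{viterbo}
C.~Viterbo, \emph{Functors and computations in Floer homology with applications, I}, Geom. Funct. Anal. \textbf{9} (1999), 985--1033.

\end{thebibliography}

\end{document}
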